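\documentclass{article}

\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Cov}{Cov}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}

\title{A Short Proof of the Microscopic Probability Bounds\\ for $U$-Statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schein recently gave sharp bounds on the probability that a vector of $U$-statistics falls in a ball of radius $C/n$, and used them to count almost-balanced permutations. His proof analyzes a random algorithm that modifies the sample. We give a short, self-contained proof of the whole theorem in which the sample is never modified. For kernels of order $k$, the nonlinear part of the statistic is a sum of $k+1$ pieces, each independent of a fixed fraction of the observations. Both the lower and the upper bounds then follow from a union bound over these pieces and an elementary estimate for sums of independent vectors.
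\end{abstract}

\section{Introduction}

Let $X_1,X_2,\dots$ be independent and identically distributed elements of a measurable space. A symmetric measurable function $h$ of $k$ variables, called a \emph{kernel} of order $k$, defines the $U$-statistic
\[
U_n(h)=\binom nk^{-1}\sum_{I\in\binom{[n]}k}h(X_I),\qquad X_I=(X_i)_{i\in I}.
\]
Following Hoeffding~\cite{Hoe48}, one approximates $U_n(h)-\E[U_n(h)]$ by the sample mean of the first-order component
\[
(h)_1(x)=k\bigl(\E[h(x,X_2,\dots,X_k)]-\E[h(X_1,\dots,X_k)]\bigr).
\]
For several kernels $h_1,\dots,h_d$ of finite variance, the vector of these sample means lies in the \emph{first-order fluctuation space}
\[
S=\operatorname{range}\Cov\bigl(((h_j)_1(X_1))_{j\in[d]}\bigr),\qquad s=\dim S.
\]
The error of the approximation is typically of order $1/n$, so it cannot be ignored in balls of radius $C/n$. We give a new proof of the following theorem of Schein~\cite[Theorem 1]{Sch26} about such balls.

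\begin{theorem}[Microscopic Probabilities]\label{thm:main}
Fix kernels $h_1,\dots,h_d$ of finite variance and of arbitrary orders, and fix $M\ge0$. Put $U_n=(U_n(h_j))_{j\in[d]}$ and
\[
p_n(z,C)=\Prob\bigl(\|U_n-\E[U_n]-z\|\le C/n\bigr).
\]
\begin{enumerate}
\item[(i)] There are $C,c>0$ such that $p_n(z,C)\ge cn^{-s/2}$ for all large $n$ and all $z\in S$ with $\|z\|\le M/\sqrt n$.
\item[(ii)] If the kernels are bounded, or if $s\le2$, then $\sup_{z\in S}p_n(z,C)=O(n^{-s/2})$ for each $C>0$.
\item[(iii)] If $s>2$, then $\sup_{z\in S}p_n(z,C)=o(n^{-1})$ for each $C>0$.
\end{enumerate}
The last rate is optimal in the following sense.
\begin{enumerate}
\item[(iv)] Given an integer $s>2$ and positive numbers $\epsilon_n\to0$, there are a law for $X_1$ and square-integrable kernels with $\dim S=s$ such that, for each $C>0$,
\[
\limsup_{n\to\infty}\frac n{\epsilon_n}\,p_n(0,C)=\infty.
\]
\end{enumerate}
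\end{theorem}

Schein applied this theorem to a question of Beniamini, Lavee and Linial~\cite{BLL25} on how evenly a permutation can contain the patterns of a given length. Let $\#\tau(\pi)$ count the occurrences of the pattern $\tau\in S_k$ in $\pi\in S_n$, and let
\[
D_k(\pi)=\max_{\tau\in S_k}\Bigl|\#\tau(\pi)-\frac1{k!}\binom nk\Bigr|.
\]
We include the short deduction of his answer~\cite[Theorem 2]{Sch26}.

\begin{theorem}[Almost-Balanced Permutations]\label{thm:permutations}
Fix $k\ge2$, and fix $C$ sufficiently large in terms of $k$. The number of $\pi\in S_n$ with $D_k(\pi)\le Cn^{k-1}$ is $\Theta_{k,C}(n!\,n^{-(k-1)^2/2})$. For $k\ge4$, the minimum of $D_k$ over $S_n$ is $\Theta_k(n^{k-1})$.
\end{theorem}

\section{Proof Overview and Discussion}\label{sec:overview}

Write $n(U_n-\E[U_n])=L_n+W$, where $L_n$ is a sum of independent vectors in $S$ and the remainder $W$ is bounded in $L^2$. The sum $L_n$ hits a large ball around a typical point with probability of order $n^{-s/2}$. The difficulty is that $W$ depends on the same observations, and might be large exactly on this rare event.

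To rule this out, divide the sample into $k+1$ blocks of nearly equal size. A term of $W$ involves only $k$ observations, so it misses a block. Hence $W=W_0+\dots+W_k$, where $W_b$ does not involve block $b$. Revealing the observations outside block $b$ determines $W_b$, while the observations inside it still spread $L_n$ over distances of order $\sqrt n$. Thus we can bound the probability that $L_n$ hits a ball as though $L_n$ were independent of $W_b$. Section~\ref{sec:prelim} proves the two standard estimates that we need, and Section~\ref{sec:blocks} sets up the blocks. Section~\ref{sec:bounds} then obtains (i)--(iii) by union bounds over $b$. The example for (iv) is in Section~\ref{sec:sharpness}.

The proof in~\cite{Sch26} instead builds $\Theta(n^{s/2})$ resampled versions of the data. It compares their laws with the original law, proves covering and separation properties for their linear parts, and bounds the change in the remainder simultaneously over all versions. None of these steps is needed here. On the other hand, that proof avoids characteristic functions, which we use once, for the sum $L_n$. We keep two ideas from it: truncating the kernel to pass from $O(n^{-1})$ to $o(n^{-1})$, and the mechanism of the example for (iv).

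The division into $k+1$ blocks appears in the work of Liu, Liu, Shao, Shi and Xu~\cite[Section 3.1]{LLSSX26} on Berry--Esseen bounds for scalar degenerate $U$-statistics. They use it to discard the Hoeffding components of order three and higher, by the same conditioning and union bound as in our Section~\ref{sec:upper}. Separating one block of observations from the remainder is an older device in Berry--Esseen theory~\cite{CW77,CJ78}. Our contribution is to observe that this division gives the sharp microscopic upper bounds in every dimension, and that it gives the lower bound as well.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\|\cdot\|$ is the Euclidean norm. The letter $K$ denotes a finite constant which may change between occurrences, and which never depends on $n$ or on the center of a ball.

\subsection{First-order decomposition and moments of the remainder}

Let $k$ be the largest of the orders $k_j$ of the kernels. Replace $h_j$ by the kernel $\binom k{k_j}^{-1}\sum_Jh_j(x_J)$ of order $k$, where $J$ runs over the $k_j$-subsets of $[k]$. This changes neither $U_n(h_j)$ nor $(h_j)_1$, and it preserves boundedness and finite variance. We may therefore work with one $\R^d$-valued kernel $h=(h_j)_{j\in[d]}$ of order $k$. Set
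\[
\xi_i=(h)_1(X_i),\qquad
g(x_1,\dots,x_k)=h(x_1,\dots,x_k)-\E[h(X_{[k]})]-\frac1k\sum_{a=1}^k(h)_1(x_a).
\]
The $\xi_i$ are independent, identically distributed and centered. They lie in $S$ almost surely, and their covariance is positive definite on $S$. By the definition of $(h)_1$,
\begin{equation}\label{eq:degenerate}
\E[g(X_I)]=0,\qquad \E[g(X_I)\mid X_i]=0\quad\text{for every }i\in I.
\end{equation}
For a family $\mathcal I\subseteq\binom{[n]}k$, define the partial remainder
\[
W_{\mathcal I}(h)=n\binom nk^{-1}\sum_{I\in\mathcal I}g(X_I),
\]
which is linear in $h$. Write $W$ for its value when $\mathcal I=\binom{[n]}k$. Summing the definition of $g$ over all $I$ gives
\begin{equation}\label{eq:decomposition}
n(U_n-\E[U_n])=L_n+W,\qquad L_n=\xi_1+\dots+\xi_n.
\end{equation}

\begin{lemma}[Moments of partial remainders]\label{lem:moments}
If $p\ge2$ is an even integer and $h\in L^p$, then $\|W_{\mathcal I}(h)\|_{L^p}\le K\|h\|_{L^p}$ for all $n\ge k$ and all $\mathcal I$, where $K$ depends only on $p,k,d$.
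\end{lemma}

\begin{proof}
It suffices to treat one coordinate, so let $d=1$. Jensen's inequality gives $\|g\|_{L^p}\le(2k+2)\|h\|_{L^p}$. Expand
\[
\E\Bigl[\Bigl(\sum_{I\in\mathcal I}g(X_I)\Bigr)^p\Bigr]
=\sum_{I_1,\dots,I_p\in\mathcal I}\E[g(X_{I_1})\cdots g(X_{I_p})].
\]
Each term is at most $\|g\|_{L^p}^p$ by H\"older's inequality. If some $I_a$ meets the union of the other sets in at most one index, then conditioning on the observations in that union and using \eqref{eq:degenerate} shows that the term vanishes.

In a remaining term, let $m_i$ be the number of $a\in[p]$ with $i\in I_a$. Each $I_a$ contains at least two indices with $m_i\ge2$, so
\[
|I_1\cup\dots\cup I_p|=\sum_{a=1}^p\sum_{i\in I_a}\frac1{m_i}\le p(k-1).
\]
There are thus at most $Kn^{p(k-1)}$ remaining terms. Since $n\binom nk^{-1}\le k^kn^{-(k-1)}$, the lemma follows.
\end{proof}

\subsection{Small balls for independent sums}

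The next lemma is a weak form of classical concentration and local limit theorems~\cite{Ess66,She64,Sto65}. We prove it by the usual method of test functions with compactly supported Fourier transform; see~\cite[Chapter 10]{Bre68}. Only frequencies near zero are used, so lattice laws need no separate treatment.

\begin{lemma}[Small balls for the linear part]\label{lem:linear}
There are constants $K,r_0,c_0>0$ such that:
\begin{enumerate}
\item[(a)] $\Prob(\|L_n-y\|\le r)\le K(1+r)^sn^{-s/2}$ for all $n\ge1$, $y\in S$ and $r\ge0$;
\item[(b)] $\Prob(\|L_n-y\|\le r_0)\ge c_0n^{-s/2}$ for all large $n$ and all $y\in S$ with $\|y\|\le M\sqrt n$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $s=0$, both probabilities equal one. Otherwise identify $S$ isometrically with $\R^s$. Let $\Sigma$ be the covariance of $\xi_1$ and let $\gamma$ be the density of $N(0,\Sigma)$. The characteristic function of $\xi_1$ satisfies $\psi(t)=1-\frac12t\cdot\Sigma t+o(\|t\|^2)$. Hence $\psi(u/\sqrt n)^n\to e^{-u\cdot\Sigma u/2}$ for each $u$, and there are $\alpha>0$ and $0<\delta\le1$ with $|\psi(t)|\le e^{-\alpha\|t\|^2}$ for $\|t\|\le\delta$.

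Suppose that $f(x)=\int e^{it\cdot x}w(t)\,dt$, with $w$ smooth and supported in $\{\|t\|\le\delta\}$. Then $f$ decays faster than any power, and $\int f=(2\pi)^sw(0)$. By Fubini's theorem and the substitution $t=u/\sqrt n$,
\begin{equation}\label{eq:fourier}
n^{s/2}\,\E[f(L_n-y)]=\int w(u/\sqrt n)\,\psi(u/\sqrt n)^n\,e^{-iu\cdot y/\sqrt n}\,du.
\end{equation}
The product $w(u/\sqrt n)\psi(u/\sqrt n)^n$ is dominated by $\|w\|_\infty e^{-\alpha\|u\|^2}$, and so converges in $L^1$ to $w(0)e^{-u\cdot\Sigma u/2}$. Therefore \eqref{eq:fourier} is bounded uniformly in $n$ and $y$, and
\begin{equation}\label{eq:limit}
n^{s/2}\,\E[f(L_n-y)]=\gamma(y/\sqrt n)\int f+o(1)\qquad\text{uniformly in }y.
\end{equation}

Now take $w=v*v$, where $v$ is a smooth even probability density supported in $\{\|t\|\le\delta/2\}$. Then $f(x)=\bigl(\int\cos(t\cdot x)v(t)\,dt\bigr)^2$ lies in $[0,1]$ and is at least $1/4$ on the unit ball. The boundedness of \eqref{eq:fourier} gives (a) for $r=1$. A ball of radius $r$ is covered by at most $K(1+r)^s$ unit balls, which gives (a) in general.

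For (b), let $F(x)=(1-\|x\|^2/r_0^2)f(x)$, with $r_0$ so large that $\int F>0$. This function has the form considered above, with $w+r_0^{-2}\Delta w$ in place of $w$, so it satisfies \eqref{eq:limit}. Since $F(x)\le\mathbf 1_{\{\|x\|\le r_0\}}$, we obtain (b) with $c_0=\frac12\bigl(\min_{\|x\|\le M}\gamma(x)\bigr)\int F$.
\end{proof}

\section{Splitting the Remainder}\label{sec:blocks}

Let $n>k$, and partition $[n]$ into blocks $B_0,\dots,B_k$, each of size at least $\lfloor n/(k+1)\rfloor\ge n/(2k+2)$. Every $k$-subset of $[n]$ is disjoint from some block. Let $\mathcal I_b$ consist of the $k$-subsets for which the first such block is $B_b$, and put $W_b=W_{\mathcal I_b}(h)$. Then
\[
W=W_0+\dots+W_k,
\]
and $W_b$ is measurable with respect to $\mathcal F_b=\sigma(X_i:i\notin B_b)$.

\begin{lemma}[Conditioning outside a block]\label{lem:block}
There is a constant $K$ such that, for every $b$, every $y\in S$ and every $\mathcal F_b$-measurable radius $r\ge0$,
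\[
\Prob(\|L_n-y\|\le r\mid\mathcal F_b)\le K(1+r)^sn^{-s/2}\qquad\text{almost surely}.
\]
\end{lemma}

\begin{proof}
The event says that $\sum_{i\in B_b}\xi_i$ lies in the ball of radius $r$ around $y-\sum_{i\notin B_b}\xi_i$. The ball is determined by $\mathcal F_b$, and the sum over $B_b$ is independent of $\mathcal F_b$. Apply Lemma~\ref{lem:linear}(a) to this sum, which has at least $n/(2k+2)$ terms.
\end{proof}

\section{Proving the Bounds in Theorem~\ref{thm:main}}\label{sec:bounds}

For $z\in S$ put $y=nz$. By \eqref{eq:decomposition},
\[
p_n(z,C)=\Prob(\|L_n-y+W_0+\dots+W_k\|\le C).
\]

\subsection{The lower bound}

Suppose that $\|z\|\le M/\sqrt n$, and take $r_0,c_0$ from Lemma~\ref{lem:linear}. For $t>0$, Lemma~\ref{lem:block}, Chebyshev's inequality and Lemma~\ref{lem:moments} with $p=2$ give
\[
\Prob(\|L_n-y\|\le r_0,\ \|W_b\|>t)\le Kn^{-s/2}\,\Prob(\|W_b\|>t)\le Kt^{-2}n^{-s/2},
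\]
with $K$ independent of $t$. Setting $C=r_0+(k+1)t$ and subtracting these $k+1$ probabilities from the one in Lemma~\ref{lem:linear}(b), we get, for large $n$,
\[
p_n(z,C)\ge\Prob\Bigl(\|L_n-y\|\le r_0,\ \max_b\|W_b\|\le t\Bigr)\ge\bigl(c_0-(k+1)Kt^{-2}\bigr)n^{-s/2}.
\]
For a sufficiently large fixed $t$, this proves (i) with $c=c_0/2$.

\subsection{The upper bounds}\label{sec:upper}

Fix $C>0$. The case $s=0$ is trivial, so let $s\ge1$ and write $\rho(x)=\min\{1,x^s\}$. If $\|L_n-y+W\|\le C$, then $\|L_n-y\|\le C+(k+1)\|W_b\|$ for a value of $b$ maximizing $\|W_b\|$. This radius is $\mathcal F_b$-measurable, so a union bound and Lemma~\ref{lem:block} give
\begin{equation}\label{eq:upper}
\begin{aligned}
\sup_{z\in S}p_n(z,C)
&\le\sum_{b=0}^k\E\Bigl[\min\bigl\{1,\;K(1+C+(k+1)\|W_b\|)^sn^{-s/2}\bigr\}\Bigr]\\
&\le Kn^{-s/2}+K\sum_{b=0}^k\E\bigl[\rho(\|W_b\|/\sqrt n)\bigr].
\end{aligned}
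\end{equation}
If $h$ is bounded or $s\le2$, then $h\in L^p$ for some even $p\ge s$. Lemma~\ref{lem:moments} gives $\E[\|W_b\|^s]=O(1)$, and (ii) follows from $\rho(x)\le x^s$.

Now let $s>2$ and $\eta>0$. Write $h=h'+h''$, where $h'=h\mathbf 1_{\{\|h\|\le T\}}$ and $T$ is so large that $\|h''\|_{L^2}\le\eta$. By linearity, $W_b=W_{\mathcal I_b}(h')+W_{\mathcal I_b}(h'')$. For $x',x''\ge0$ we have
\[
\rho(x'+x'')\le\rho(2x')+\rho(2x'')\le(2x')^s+(2x'')^2.
\]
Apply Lemma~\ref{lem:moments} to $h'$ with an even $p\ge s$, and to $h''$ with $p=2$. Then \eqref{eq:upper} becomes
\[
\sup_{z\in S}p_n(z,C)\le K(1+T^s)\,n^{-s/2}+K\eta^2n^{-1},
\]
with $K$ independent of $T$ and $\eta$. Thus $\limsup_n n\sup_{z\in S}p_n(z,C)\le K\eta^2$ for every $\eta>0$, which is (iii).\qed

\section{Proof of Theorem~\ref{thm:permutations}}

We argue as in~\cite{Sch26}. Let the $X_i$ be uniform in $[0,1]^2$. The relative heights of $X_1,\dots,X_n$, read from left to right, form a uniform permutation $\Pi_n$. For $\tau\in S_k$, let $h_\tau$ indicate that $k$ points form the pattern $\tau$. These kernels are bounded, and $U_n(h_\tau)=\#\tau(\Pi_n)/\binom nk$ has mean $1/k!$. Janson, Nakamura and Zeilberger~\cite{JNZ15} showed that the covariance matrix of their first-order components has rank $s=(k-1)^2$.

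The quantity $D_k(\Pi_n)=\binom nk\|U_n-\E[U_n]\|_\infty$ lies between two positive multiples of $n^k\|U_n-\E[U_n]\|$, with factors depending only on $k$. Parts (i) and (ii) of Theorem~\ref{thm:main} at $z=0$ therefore give
\[
\Prob\bigl(D_k(\Pi_n)\le Cn^{k-1}\bigr)=\Theta_{k,C}\bigl(n^{-(k-1)^2/2}\bigr)
\]
for each sufficiently large $C$. This is the claimed count divided by $n!$. In particular $\min_\pi D_k(\pi)=O_k(n^{k-1})$, and the bound $\min_\pi D_k(\pi)=\Omega_k(n^{k-1})$ for $k\ge4$ is proved in~\cite{BLL25}.\qed

\section{Proving the Sharpness of Theorem~\ref{thm:main}}\label{sec:sharpness}

As in~\cite{Sch26}, one large observation will cancel the linear part in all $s$ directions. We use the same kernel with a different law, under which the statistic is conditionally Gaussian. A single example then serves for every $C$.

Choose integers $2\le n_1<n_2<\cdots$ with $\epsilon_{n_j}\le4^{-j}$. Let $Z$ take each of the two values $\pm(n_j-1)$ with probability
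\[
q_j=2^{-j-1}(n_j-1)^{-2},\qquad j\ge1,
\]
and let $Z=0$ otherwise. Then $\E[Z]=0$ and $\E[Z^2]=1$. Let $Y$ be a standard Gaussian vector in $\R^s$, independent of $Z$. Take $X_i=(Z_i,Y_i)$ to be independent copies of $(Z,Y)$, and define
\[
h(X_1,X_2)=\tfrac12\bigl((1-Z_2)Y_1+(1-Z_1)Y_2\bigr).
\]
This kernel is symmetric, centered and square-integrable. Since $(h)_1(X_1)=Y_1$, we have $S=\R^s$. Moreover,
\[
nU_n=\sum_{i=1}^na_iY_i,\qquad a_i=1-\frac1{n-1}\sum_{l\ne i}Z_l.
\]
Given $Z_1,\dots,Z_n$, the vector $nU_n$ is therefore a centered Gaussian with covariance $V$ times the identity, where $V=\sum_ia_i^2$. Hence
\[
p_n(0,C)\ge\Prob(\|Y\|\le C/2)\,\Prob(V\le4).
\]

Take $n=n_j$ and consider the independent events $A_i=\{Z_i=n-1\}$, each of probability $q_j$. On $A_i$ we have $a_m=-\frac1{n-1}\sum_{l\ne i,m}Z_l$ for all $m\ne i$, so
\[
\E[V\mid A_i]=\Bigl(1+\frac1{n-1}\Bigr)+(n-1)\frac{n-2}{(n-1)^2}=2.
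\]
By Markov's inequality, $\Prob(V\le4\mid A_i)\ge1/2$. Since $nq_j\le1/2$, Bonferroni's inequality for the events $A_i\cap\{V\le4\}$ gives
\[
\Prob(V\le4)\ge\frac{nq_j}2-\binom n2q_j^2\ge\frac{nq_j}4\ge\frac{2^{-j-3}}n.
\]
Consequently
\[
\frac{n_j}{\epsilon_{n_j}}\,p_{n_j}(0,C)\ge2^{j-3}\,\Prob(\|Y\|\le C/2)\longrightarrow\infty.
\]
This proves (iv) and completes the proof of Theorem~\ref{thm:main}.\qed

\end{document}
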